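\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Spherical Radon transforms on harmonic cones]{Spherical Radon transforms with centers on harmonic cones: a counterexample to the Agranovsky--Quinto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

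\begin{document}

\begin{abstract}
We study the spherical Radon transform, $R$, with sphere centers restricted to a set $S\subset\rn$. Agranovsky and Quinto conjectured that $R$ fails to be injective on compactly supported functions if and only if $S$ lies in the union of a harmonic cone and an algebraic set of codimension at least two. We disprove the ``if'' implication in every dimension $n\geq 3$: there is a harmonic cone which becomes a set of injectivity when any single point is added. We first establish a Bolker type condition, stated in terms of non-real centers, under which only a finite-dimensional space of harmonic polynomials vanishes on a cone. We deduce this finiteness for almost every harmonic cone of large even degree, and we determine how many points must be added to a cone to restore injectivity. We also prove the ``if'' implication for the cones of finite reflection groups. The ``only if'' implication is not addressed.
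\end{abstract}
\maketitle

\noindent\textbf{Keywords} - spherical Radon transforms, sets of injectivity, harmonic cones, microlocal analysis

\section{Introduction}
This paper concerns the transform, $R$, which integrates a compactly supported function on $\rn$ over all spheres with centers in a given set $S$. If these integrals determine the function, $S$ is called a set of injectivity. In 1996, Agranovsky and Quinto \cite{AQ96} conjectured that $S$ fails to be a set of injectivity if and only if it is contained in $\Sigma\cup F$, where $\Sigma$ is a harmonic cone and $F$ is an algebraic set of codimension at least two. The conjecture is restated in \cite{AK05,KK08}.

We show that it is false for every $n\geq3$. There is a harmonic cone $\Sigma$ such that $\Sigma\cup\{x_0\}$ is a set of injectivity for every $x_0\notin\Sigma$ (Theorem \ref{thm:main}). Moreover, almost every harmonic cone of large even degree becomes a set of injectivity after finitely many points are added. It is the ``if'' implication which fails. We prove nothing about the ``only if'' implication, which may well be true.

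In \cite{AQ96}, both implications are proven for $n=2$, by combining the algebraic approach of Lin and Pinkus \cite{LP93} with analytic microlocal analysis. There, $\Sigma$ is a system of equiangular lines and $F$ is finite. In higher dimensions, cones are treated in \cite{AVZ99}, finitely supported distributions in \cite{AQ01}, and ruled surfaces in $\rr^3$ in \cite{Ag15}. Wave equation methods are developed in \cite{FPR04,AK05}. The main aim of this work has been the ``only if'' implication. It is well known that a harmonic cone alone is not a set of injectivity. To our knowledge, the effect of adding a general $F$ had not been determined for any $n\geq 3$.

In \cite{WQ26}, Webber and Quinto analyze spheres whose radius is a smooth function of the center. Their key observation is that a singularity on such a sphere can be masked only by a second singularity at a mirror point. When the geometry makes the mirror point unavailable, the Bolker condition holds, and if every covector is also detected, the problem is elliptic. Ellipticity leaves at most a finite-dimensional kernel, which is then removed by a separate argument. Our argument has a similar outline, although we use none of their theorems. For real centers on a cone, mirror points are always present: they are reflections in the tangent hyperplanes (see, e.g., \cite{NP19}). However, the data continue analytically to complex centers, and a non-real center has no mirror point. This leads to a condition on the cone which again gives a finite-dimensional kernel (Theorem \ref{thm:finite}).

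In \cite{LM15}, Logunov and Malinnikova study harmonic functions with a common zero set, and the question arises of when such a family is finite-dimensional. Mangoubi and Weller Weiser \cite{MW19} give arithmetic evidence for finiteness in the case of the circular harmonic cone in $\rr^3$. Our kernel is a family of this kind. We know of no earlier example of a harmonic cone for which it was proven to be finite-dimensional. Passing to the complexified nodal set is an idea we take from Bourgain and Rudnick \cite{BR11}, who use it on flat tori. Our rescaling by $l^{-1/2}$ is the usual one for high powers of a positive line bundle.

The paper is arranged as follows. Section \ref{sec:def} fixes notation and collects three classical facts. In section \ref{sec:bolker}, we introduce the Bolker type condition, prove the finiteness theorem, and show that finiteness is typical. In section \ref{sec:app}, we disprove the conjecture, and then prove its ``if'' implication for the cones of finite reflection groups.

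\section{Definitions}\label{sec:def}
Throughout, $n\geq3$ and $m=(n-2)/2$. We use the following conventions.
\begin{enumerate}
\item For $z,z'\in\cc^n$, $z\cdot z'=\sum z_jz_j'$ is the bilinear product and $|z|^2=z\cdot\bar z$. The unit vectors are $e_1,\dots,e_n$.
\item $\Hc_l$ is the space of homogeneous harmonic polynomials of degree $l$ with complex coefficients. It is irreducible under $O(n)$, and $\dim\Hc_l$ is comparable to $(l+1)^{n-2}$.
\item For a homogeneous polynomial $P$, $Z(P)$ is its zero set in $\rn$, and $\Mc(P)$ is the span of the homogeneous harmonic polynomials divisible by $P$.
\item A \emph{harmonic cone} is a translate of $Z(H)$, where $H\in\Hc_d$ is real and nonzero and $d\geq1$.
\item $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$.
\end{enumerate}

\begin{definition}
For $f\in C_c(\rn)$, let $Rf(x,r)=\int_{|y-x|=r}f\dd S$. A set $S\subset\rn$ is a \emph{set of injectivity} if $Rf=0$ on $S\times(0,\infty)$ implies $f=0$.
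\end{definition}

\begin{conjecture}[Agranovsky--Quinto \cite{AQ96}]\label{conj}
A set $S\subset\rn$ fails to be a set of injectivity if and only if $S\subset\Sigma\cup F$, for some harmonic cone $\Sigma$ and some algebraic set $F$ of codimension at least two.
\end{conjecture}

Our first lemma is due to Murdoch \cite{Mu64}; see also \cite{LM15}.

\begin{lemma}\label{lem:div}
Let $H\in\Hc_d$ be real and nonzero. Every polynomial which vanishes on $Z(H)$ is divisible by $H$.
\end{lemma}
\begin{proof}
Suppose $H=NQ$, with $N\geq0$ nonconstant. Then $\deg Q<d$, so $0=\int_{S^{n-1}}HQ=\int_{S^{n-1}}NQ^2$, which is impossible. Hence each real irreducible factor of $H$ is simple and changes sign. An irreducible polynomial which changes sign divides every polynomial vanishing on its real zero set \cite[Theorem 4.5.1]{BCR}.
\end{proof}

For $G\in\Hc_l$, the Funk--Hecke formula gives
\begin{equation}\label{bochner}
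\int_{S^{n-1}}G(\omega)e^{i\lambda x\cdot\omega}\dd\omega=(i\lambda)^l\psi_l(\lambda|x|)G(x),
\end{equation}
where $\psi_l(t)$ is a positive multiple of $t^{-l-m}J_{l+m}(t)$. The function $\psi_l$ is even, entire of exponential type, and bounded on $\rr$, and $\psi_l(0)\neq0$. For $f\in C_c(\rn)$ and $\lambda>0$, let
\[
u_\lambda(x)=\int_{S^{n-1}}\hat f(\lambda\omega)e^{i\lambda x\cdot\omega}\dd\omega=\int_0^\infty Rf(x,r)\psi_0(\lambda r)\dd r.
\]
As the Hankel transform is injective, $Rf(x,\cdot)=0$ if and only if $u_\lambda(x)=0$ for all $\lambda>0$. The next lemma is well known (cf.\ \cite{AVZ99}).

\begin{lemma}\label{lem:kernel}
Let $H\in\Hc_d$ be real and nonzero, and let $Rf=0$ on $Z(H)\times(0,\infty)$. Then, for every $\lambda>0$, each spherical harmonic component of $\omega\mapsto\hat f(\lambda\omega)$ belongs to $\Mc(H)$.
\end{lemma}
\begin{proof}
Write $\hat f(\lambda\omega)=\sum_lG_l(\omega)$, with $G_l\in\Hc_l$. The series converges uniformly since $\hat f$ is smooth. For $x\in Z(H)$ and $\tau\in\rr$, \eqref{bochner} gives
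\[
0=u_\lambda(\tau x)=\sum_l(i\lambda\tau)^l\psi_l(\lambda\tau|x|)G_l(x),
\]
and this series converges locally uniformly for $\tau\in\cc$. The least $l$ with $G_l(x)\neq0$ would produce a nonzero Taylor coefficient in $\tau$. So every $G_l$ vanishes on $Z(H)$, and Lemma \ref{lem:div} applies.
\end{proof}

Let $C_d$ be the Gegenbauer polynomial of degree $d$ and order $m$. For even $d$, it is even and $C_d(0)\neq0$. Its zeros are simple, and we write them as $\pm\sin\vartheta_j$, where $0<\vartheta_1<\dots<\vartheta_{d/2}<\pi/2$.

\begin{lemma}\label{lem:zeros}
As $d\to\infty$ through even values, $\sin\vartheta_{d/2}=1-O(d^{-2})$, and
\[
\vartheta_j=\frac{(j-1/2)\pi}{d+m}+O(d^{-2})\quad\text{uniformly for }j\leq d/3.
\]
\end{lemma}
\begin{proof}
The first estimate follows from \cite[Theorem 8.1.2]{Sz}. The even function $y=C_d(\sin\vartheta)\cos^m\vartheta$ solves
\[
y''+\bigl((d+m)^2+m(1-m)\sec^2\vartheta\bigr)y=0.
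\]
On $[0,3\pi/8]$, the coefficient of $y$ lies between $(d+m-c/d)^2$ and $(d+m+c/d)^2$, for some $c=c(n)$. Sturm comparison with $\cos((d+m\pm c/d)\vartheta)$ gives the second estimate.
\end{proof}

\section{Cones without mirror points}\label{sec:bolker}
In this section, we give a condition on $P$ which forces $\dim\Mc(P)<\infty$, and we use it to show that this dimension is finite for typical harmonic polynomials.

\subsection{A Bolker type condition}
We describe oriented great circles by the points of
\[
\Nc=\{\zeta=\xi+i\eta:\ \xi,\eta\in\rn\text{ orthonormal}\}=\{\zeta\in\cc^n:\ \zeta\cdot\zeta=0,\ |\zeta|^2=2\}.
\]
We give $\Nc$ its $O(n)$-invariant probability measure. For a homogeneous polynomial $P$ of degree $d$, let $P_\zeta(w)=P(\zeta+w\bar\zeta)$, $w\in\cc$. Since
\begin{equation}\label{circle}
\zeta+e^{-2i\theta}\bar\zeta=2e^{-i\theta}x(\theta),\qquad x(\theta)=\xi\cos\theta-\eta\sin\theta,
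\end{equation}
the zeros of $P_\zeta$ on $|w|=1$ are the real intersections of the great circle with the cone $\{P=0\}$. The other zeros are non-real intersections.

\begin{definition}\label{def:B}
A homogeneous polynomial $P$, with complex coefficients, satisfies \emph{condition (B)} if, for every $\zeta\in\Nc$, $P_\zeta$ is not identically zero and has a zero in $\{|w|<1\}$.
\end{definition}

\begin{remark}
Here is the motivation, which is not used in the proofs. A spherical harmonic of high degree is a superposition of beams traveling along great circles. At a real intersection with the cone, a beam can be canceled by its mirror image. At a point $\zeta+w\bar\zeta$ with $|w|<1$, only the beams near $\zeta$ contribute, so nothing is available to cancel them. Condition (B) says that every beam is detected in this way.
\end{remark}

\begin{lemma}\label{lem:rep}
For $G\in\Hc_l$ and $z\in\cc^n$,
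\begin{equation}\label{rep}
G(z)=\dim\Hc_l\int_{\Nc}G(\zeta)\Bigl(\frac{z\cdot\bar\zeta}{2}\Bigr)^l\dd\zeta.
\end{equation}
\end{lemma}
\begin{proof}
For each $\zeta\in\Nc$, the map $G\mapsto G(\zeta)(z\cdot\bar\zeta/2)^l$ is a rank one endomorphism of $\Hc_l$ with trace $(\zeta\cdot\bar\zeta/2)^l=1$. The average of these maps has trace one and commutes with $O(n)$. By Schur's lemma, it is $1/\dim\Hc_l$ times the identity.
\end{proof}

Let $\zeta_0=e_1+ie_2$, and identify $\cc^{n-2}$ with the span of $e_3,\dots,e_n$. We now rescale a harmonic polynomial about the great circle of $\zeta_0$.

\begin{lemma}\label{lem:bound}
Let $G\in\Hc_l$, $l\geq1$, with $|G|\leq1$ on $\Nc$, and let
\[
U(w,s)=G\bigl(\zeta_0+w\bar\zeta_0+s/\sqrt l\,\bigr),\qquad w\in\cc,\ s\in\cc^{n-2}.
\]
Then
\begin{equation}\label{pde}
\bigl(l-1-w\partial_w-s\cdot\partial_s\bigr)\partial_wU+l\Delta_sU=0.
\end{equation}
Furthermore, if $0<r<1$ and $L>0$, then $|U|\leq C(n,r,L)$ for $|w|\leq r$ and $|s|\leq L$.
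\end{lemma}
\begin{proof}
We use the coordinates $z=a\zeta_0+b\bar\zeta_0+c$ on $\cc^n$, with $a,b\in\cc$ and $c\in\cc^{n-2}$. In these, $\Delta=\partial_a\partial_b+\Delta_c$. Euler's identity for $\partial_bG$ reads
\[
a\partial_a\partial_bG=(l-1-b\partial_b-c\cdot\partial_c)\partial_bG.
\]
Setting $a=1$, $b=w$ and $c=s/\sqrt l$ in $\Delta G=0$ gives \eqref{pde}.

For the bound, let $\zeta=a\zeta_0+b\bar\zeta_0+c\in\Nc$. Then $|a|^2+|b|^2+|c|^2/2=1$ and $4ab+c\cdot c=0$. Hence
\[
(|a|+|b|)^2=1-\tfrac12|c|^2+\tfrac12|c\cdot c|\leq1.
\]
Let $t=t(\zeta)=1-|a|\in[0,1]$. We have $|b|\leq t$ and $|c|^2\leq2(1-|a|^2)\leq4t$. For $z=\zeta_0+w\bar\zeta_0+s/\sqrt l$, it follows that
\[
\Bigl|\frac{z\cdot\bar\zeta}{2}\Bigr|=\Bigl|\bar a+w\bar b+\frac{s\cdot\bar c}{2\sqrt l}\Bigr|\leq1-(1-r)t+L\sqrt{t/l}.
\]
Therefore, with $\kappa=(1-r)/2$,
\begin{equation}\label{kernel}
\Bigl|\frac{z\cdot\bar\zeta}{2}\Bigr|^l\leq e^{-2\kappa lt+L\sqrt{lt}}\leq e^{L^2/(4\kappa)}e^{-\kappa lt}.
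\end{equation}

Next, we apply \eqref{rep} in degree $j$ to $(z\cdot\bar\zeta_0/2)^j$ at $z=\zeta_0$. This gives $\int_\Nc(1-t)^{2j}\dd\zeta=1/\dim\Hc_j$. Taking $j=\lfloor1/\tau\rfloor$ for $0<\tau\leq1/2$, we see that $\{t\leq\tau\}$ has measure at most $C\tau^{n-2}$. The same bound is trivial for $\tau>1/2$. Thus
\[
\int_\Nc e^{-\kappa lt}\dd\zeta\leq C\int_0^\infty\kappa l\,e^{-\kappa l\tau}\tau^{n-2}\dd\tau=C'l^{2-n}.
\]
Since $\dim\Hc_l\leq Cl^{n-2}$, the bound follows from \eqref{rep} and \eqref{kernel}.
\end{proof}

We can now prove our finiteness theorem.

\begin{theorem}\label{thm:finite}
If $P$ satisfies condition (B), then $\dim\Mc(P)<\infty$.
\end{theorem}
\begin{proof}
Suppose not. Then, for infinitely many $l$, there is a nonzero $G_l\in\Hc_l$ divisible by $P$. By \eqref{rep}, $G_l$ does not vanish identically on $\Nc$. Choose $O_l\in O(n)$ so that the maximum of $|G_l|$ on $\Nc$ is attained at $O_l\zeta_0$, and normalize so that $G_l(O_l\zeta_0)=1$. Let
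\[
U_l(w,s)=G_l\bigl(O_l(\zeta_0+w\bar\zeta_0+s/\sqrt l\,)\bigr).
\]
By Lemma \ref{lem:bound} and Montel's theorem, we may pass to a subsequence along which $O_l\to O$, and $U_l\to U$ locally uniformly on $\{|w|<1\}\times\cc^{n-2}$. The limit is holomorphic, and $U(0,0)=1$. Dividing \eqref{pde} by $l$ and letting $l\to\infty$, we obtain
\begin{equation}\label{heat}
\partial_wU=-\Delta_sU.
\end{equation}

By condition (B), the polynomial $P_{O\zeta_0}$ is nonzero and has a zero $w_0$ with $|w_0|<1$. Fix $s\in\cc^{n-2}$. The polynomials
\[
w\mapsto P\bigl(O_l(\zeta_0+w\bar\zeta_0+s/\sqrt l\,)\bigr)
\]
converge locally uniformly to $P_{O\zeta_0}$. By Hurwitz's theorem, they have zeros $w_l\to w_0$. As $P$ divides $G_l$, we have $U_l(w_l,s)=0$, and so $U(w_0,s)=0$.

This holds for every $s$, with the same $w_0$. By \eqref{heat},
\[
\partial_w^jU(w_0,\cdot)=(-\Delta_s)^jU(w_0,\cdot)=0\quad\text{for all }j\geq0.
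\]
Hence $U\equiv0$, which contradicts $U(0,0)=1$.
\end{proof}

\subsection{Harmonic polynomials with finitely many harmonic multiples}
To apply Theorem \ref{thm:finite}, we need a harmonic polynomial which satisfies condition (B). It is easier to find one with complex coefficients, and we return to real polynomials afterwards. For even $d$ and $k=1,2$, let
\[
Y_k(x)=|x|^dC_d\bigl(x_k/|x|\bigr).
\]
These are zonal harmonics in $\Hc_d$, and their coefficients are rational.

\begin{proposition}\label{prop:example}
There is $d_0=d_0(n)$ such that $P=Y_1+iY_2$ satisfies condition (B) for every even $d\geq d_0$.
\end{proposition}
\begin{proof}
Fix $\zeta\in\Nc$, and let $x(\theta)$ be as in \eqref{circle}. Let $r_k$ be the length of the projection of $e_k$ onto the plane of this circle. Then $P(x(\theta))=y_1(\theta)+iy_2(\theta)$, where
\[
y_k(\theta)=C_d\bigl(r_k\cos(\theta-\theta_k)\bigr)
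\]
for some $\theta_k\in\rr$. As $C_d(0)\neq0$, neither $y_1$ nor $y_2$ vanishes identically. In particular, $P_\zeta\not\equiv0$. We assume that $P_\zeta$ has no zero in $\{|w|<1\}$, and we derive a contradiction for large $d$. Zeros are counted with multiplicity, and all implied constants depend only on $n$.

\textit{Step 1: the zeros of $y_1$ and $y_2$ interlace.} This is the Hermite--Biehler argument. By assumption, $P_\zeta(w)$ is a nonzero multiple of $\prod_{j=1}^d(1-\beta_jw)$, with all $|\beta_j|\leq1$. By \eqref{circle}, $P(x(\theta))$ is a nonzero multiple of
\[
\prod_{j=1}^d\bigl(e^{i\theta}-\beta_je^{-i\theta}\bigr).
\]
A factor with $|\beta_j|=1$ is a constant multiple of $\sin(\theta-\gamma_j)$, for some real $\gamma_j$. A factor with $|\beta_j|<1$ never vanishes, and its argument has positive derivative and increases by $\pi$ on each interval of length $\pi$.

Suppose there are $p$ factors of the second kind. Then $y_1=\rho\cos\varphi$ and $y_2=\rho\sin\varphi$, where $\rho$ is real with $d-p$ zeros modulo $\pi$, and $\varphi(\theta+\pi)=\varphi(\theta)+p\pi$. If $p\geq1$, then $\varphi'>0$. If $p=0$, then $\varphi$ is constant, and $y_1,y_2$ are nonzero multiples of $\rho$. In both cases:
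\begin{enumerate}
\item[(a)] each of $y_1$ and $y_2$ has $d$ real zeros modulo $\pi$;
\item[(b)] on any bounded interval, their numbers of zeros differ by at most one.
\end{enumerate}

\textit{Step 2: the circle passes close to $e_1$ and $e_2$.} The pair of zeros $\pm\sin\vartheta_j$ of $C_d$ contributes two zeros of $y_k$ modulo $\pi$ if $r_k\geq\sin\vartheta_j$, and none otherwise. By (a) and Lemma \ref{lem:zeros},
\[
r_k\geq\sin\vartheta_{d/2}=1-O(d^{-2}),\qquad k=1,2.
\]
The projections of $e_1$ and $e_2$ onto the plane have inner product $r_1r_2\cos(\theta_1-\theta_2)$. Since $e_1\cdot e_2=0$, this is at most $\sqrt{(1-r_1^2)(1-r_2^2)}=O(d^{-2})$ in absolute value. After translating $\theta$, and using that $C_d$ is even, we have
\[
y_1(\theta)=C_d(r_1\cos\theta),\qquad y_2(\theta)=C_d\bigl(r_2\sin(\theta-\epsilon)\bigr),\qquad\epsilon=O(d^{-2}).
\]

\textit{Step 3: counting zeros.} Let $j=\lfloor d/4\rfloor$ and $j'=d/2+1-j$. For large $d$, both are at most $d/3$. Let
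\[
\theta_*=\frac{(j-1/2+m/4)\pi}{d+m},\qquad\delta=\frac{m\pi}{4(d+m)}.
\]
Lemma \ref{lem:zeros} gives
\[
\vartheta_j=\theta_*-\delta+O(d^{-2}),\qquad\frac\pi2-\vartheta_{j'}=\theta_*+\delta+O(d^{-2}).
\]
Here $\theta_*\to\pi/4$, and $\delta$ is comparable to $1/d$ because $m>0$. So, for large $d$,
\[
r_2\sin(\theta_*-|\epsilon|)>\sin\vartheta_j,\qquad r_1\cos\theta_*>\sin\vartheta_{j'}.
\]
By the first inequality, $r_2\sin(\theta-\epsilon)$ takes all the values $\pm\sin\vartheta_1,\dots,\pm\sin\vartheta_j$ on $[-\theta_*,\theta_*]$. Thus $y_2$ has at least $2j$ zeros there. By the second, the only zeros of $C_d$ which $r_1\cos\theta$ can reach on this interval are the $\sin\vartheta_\nu$ with $\nu>j'$. There are $d/2-j'=j-1$ of these, and each gives at most two zeros of $y_1$. Thus $y_1$ has at most $2j-2$ zeros on $[-\theta_*,\theta_*]$. This contradicts (b).
\end{proof}

\begin{theorem}\label{thm:generic}
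Let $d\geq d_0(n)$ be even. Then $\dim\Mc(H)<\infty$ for Lebesgue almost every real $H\in\Hc_d$. The same holds for $H=Y_1+tY_2$, whenever $t\in\rr$ is transcendental.
\end{theorem}
\begin{proof}
For $H\in\Hc_d$ and $l\geq d$, let $T_l(H)$ be the linear map $Q\mapsto\Delta(HQ)$ on homogeneous polynomials of degree $l-d$. For $H\neq0$, we have $\Mc(H)\cap\Hc_l=\{0\}$ if and only if $T_l(H)$ is injective.

By Theorem \ref{thm:finite} and Proposition \ref{prop:example}, there is $l_0$ such that $T_l(Y_1+iY_2)$ is injective for all $l>l_0$. For each such $l$, write $T_l$ in monomial bases, and choose a maximal minor, $D_l$, with $D_l(Y_1+iY_2)\neq0$. Then $D_l$ is a nonzero polynomial on the complex vector space $\Hc_d$, so its zero set has measure zero among the real elements of $\Hc_d$. Outside the union of these countably many null sets, $H$ has no nonzero harmonic multiple of degree greater than $l_0$.

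Similarly, $D_l(Y_1+tY_2)$ is a polynomial in $t$ with rational coefficients, and it is nonzero at $t=i$. Hence it has no transcendental zero.
\end{proof}

\begin{corollary}\label{cor:rigid}
There is a real, nonconstant, homogeneous harmonic polynomial $H_*$ on $\rn$ such that $\Mc(H_*)=\cc H_*$.
\end{corollary}
\begin{proof}
Take $H$ as in Theorem \ref{thm:generic}. Since $H$ is real, $\Mc(H)$ is spanned by real homogeneous polynomials. Let $H_*$ be a nonzero one of the largest possible degree. Any nonzero homogeneous harmonic multiple of $H_*$ lies in $\Mc(H)$. Its degree is therefore at most $\deg H_*$, and so it is a constant multiple of $H_*$.
\end{proof}

\begin{remark}
If a harmonic function near the origin vanishes on $Z(H)$, then so does each homogeneous term of its Taylor series. By Lemma \ref{lem:div}, for $H$ as in Theorem \ref{thm:generic}, such functions form a finite-dimensional space of polynomials. This answers the finiteness question mentioned in the introduction for typical cones of large even degree. It does not cover the quadratic cone studied in \cite{MW19}.
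\end{remark}

\section{Applications to sets of injectivity}\label{sec:app}
We now apply the results of section \ref{sec:bolker} to Conjecture \ref{conj}.

\subsection{Adding points to a harmonic cone}
Our next theorem shows that $\dim\Mc(H)$ is exactly the least number of points which must be added to $Z(H)$ to obtain a set of injectivity.

\begin{theorem}\label{thm:count}
Let $H\in\Hc_d$ be real and nonzero, $d\geq1$, and let $k=\dim\Mc(H)\in[1,\infty]$.
\begin{enumerate}
\item[(i)] If $F\subset\rn$ is a finite set with fewer than $k$ points, then $Z(H)\cup F$ is not a set of injectivity.
\item[(ii)] Suppose $k<\infty$, and let $G_1,\dots,G_k$ be a homogeneous basis of $\Mc(H)$. If $p_1,\dots,p_k\in\rn$ satisfy $\det\bigl(G_j(p_\nu)\bigr)\neq0$, then $Z(H)\cup\{p_1,\dots,p_k\}$ is a set of injectivity. This holds for almost every choice of $p_1,\dots,p_k$.
\end{enumerate}
\end{theorem}
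\begin{proof}
We start with (ii). Let $l_j=\deg G_j$, and suppose that $Rf$ vanishes for all centers in the given set. By Lemma \ref{lem:kernel}, $\hat f(\lambda\omega)=\sum_{j=1}^kc_j(\lambda)G_j(\omega)$. By \eqref{bochner},
\[
0=u_\lambda(p_\nu)=\sum_{j=1}^k\psi_{l_j}(\lambda|p_\nu|)G_j(p_\nu)\,(i\lambda)^{l_j}c_j(\lambda),\qquad\nu=1,\dots,k.
\]
The determinant of the matrix $\bigl(\psi_{l_j}(\lambda|p_\nu|)G_j(p_\nu)\bigr)$ is entire in $\lambda$, and it is nonzero at $\lambda=0$. Thus all $c_j(\lambda)$ vanish for $\lambda>0$ outside a discrete set. As $\hat f$ is continuous, $f=0$. Since the $G_j$ are linearly independent, $\det(G_j(p_\nu))$ is a nonzero polynomial in $p_1,\dots,p_k$. This proves the last claim.

For (i), let $F=\{p_1,\dots,p_N\}$, and choose linearly independent homogeneous $G_0,\dots,G_N\in\Mc(H)$, of degrees $l_0,\dots,l_N$. The even entire functions of exponential type with polynomial growth on $\rr$ form an integral domain. The $N$ equations
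\[
\sum_{j=0}^N(i\lambda^2)^{l_j}\psi_{l_j}(\lambda|p_\nu|)G_j(p_\nu)\,a_j(\lambda)=0,\qquad\nu=1,\dots,N,
\]
have coefficients in this domain and $N+1$ unknowns. They therefore have a nontrivial solution $(a_0,\dots,a_N)$ in it. Take a nonzero radial $\phi\in C_c^\infty(\rn)$, and define
\[
\hat f(\xi)=\hat\phi(\xi)\sum_{j=0}^Na_j(|\xi|)G_j(\xi).
\]
This is a nonzero entire function of exponential type which decays rapidly on $\rn$. By the Paley--Wiener theorem, $f\in C_c^\infty(\rn)$. By \eqref{bochner},
\[
u_\lambda(x)=\hat\phi(\lambda e_1)\sum_{j=0}^N(i\lambda^2)^{l_j}\psi_{l_j}(\lambda|x|)G_j(x)\,a_j(\lambda),
\]
which vanishes on $Z(H)\cup F$ for all $\lambda$.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} is false for every $n\geq3$. More precisely:
\begin{enumerate}
\item[(i)] There is a harmonic cone $\Sigma\subset\rn$ such that $\Sigma\cup\{x_0\}$ is a set of injectivity for every $x_0\in\rn\setminus\Sigma$.
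\item[(ii)] Let $d\geq d_0(n)$ be even. For almost every real $H\in\Hc_d$, and for $H=Y_1+tY_2$ with $t$ real and transcendental, there is a finite set $F$ such that $Z(H)\cup F$ is a set of injectivity.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $\Sigma=Z(H_*)$, with $H_*$ as in Corollary \ref{cor:rigid}. We apply Theorem \ref{thm:count}(ii) with $k=1$, noting that $H_*(x_0)\neq0$. Part (ii) follows from Theorems \ref{thm:generic} and \ref{thm:count}(ii). A finite set is algebraic of codimension $n\geq2$, so Conjecture \ref{conj} asserts that none of these sets is a set of injectivity.
\end{proof}

\subsection{Algebraic sets of codimension two}
The counterexample does not come from $F$ alone, as we now show. The proof is a dimension count of the kind used in the theory of $D$-finite functions \cite{Li88}.

\begin{theorem}\label{thm:codim}
Let $F\subset\rn$ be an algebraic set of dimension at most $n-2$. Let $\Sigma$ be the union of the reflecting hyperplanes of a finite reflection group $W\subset O(n)$, where we allow $W$ to be trivial. Then $\Sigma\cup F$ is not a set of injectivity.
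\end{theorem}
\begin{proof}
Replacing $F$ by $\bigcup_{g\in W}gF$, we may assume that $F$ is $W$-invariant. Consider the differential operators
\[
A=\sum_{|\alpha|,|\beta|\leq N}c_{\alpha\beta}\,y^\alpha\partial_y^\beta,\qquad c_{\alpha\beta}\in\rr.
\]
They form a space of dimension $\binom{N+n}{n}^2$, which grows like $N^{2n}$. For each of them,
\[
Ae^{-s|y-x|^2}=q_A(y,x,s)\,e^{-s|y-x|^2},
\]
where $q_A$ is a polynomial of degree at most $3N$ which depends linearly on $A$. The algebraic set $\rn\times F\times\rr$ has dimension at most $2n-1$. Hence the restrictions to it of the polynomials of degree at most $3N$ form a space of dimension $O(N^{2n-1})$. For large $N$, there is therefore a nonzero $A$ such that $q_A=0$ on $\rn\times F\times\rr$.

Let $B$ be an open ball in a chamber of $W$. The transpose $A^t$ is a nonzero operator with polynomial coefficients, so there is $\phi\in C_c^\infty(B)$ with $f_0=A^t\phi\neq0$. For $x\in F$ and all $s>0$,
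\[
\int_0^\infty Rf_0(x,r)e^{-sr^2}\dd r=\int_{\rn}\phi(y)\,Ae^{-s|y-x|^2}\dd y=0.
\]
As the Laplace transform is injective, $Rf_0(x,\cdot)=0$ for $x\in F$.

Finally, let $f=\sum_{g\in W}\det(g)\,f_0\circ g$. The terms have disjoint supports, so $f\neq0$. Since $F$ is $W$-invariant, $Rf$ vanishes for centers in $F$. Since $f$ is odd with respect to each reflecting hyperplane, $Rf$ also vanishes for centers in $\Sigma$.
\end{proof}

\begin{remark}
Taking $W$ trivial, we see that no algebraic set of codimension two is a set of injectivity, and that the kernel contains nonzero functions supported in any given ball. The proof also works for $n=2$. In the plane, every harmonic cone comes from a dihedral group, which explains why Theorem \ref{thm:main} has no planar counterpart.
\end{remark}

\section{Conclusion}
We have shown that the characterization of sets of injectivity conjectured by Agranovsky and Quinto is false in every dimension $n\geq3$. The main step was Theorem \ref{thm:finite}, in which non-real centers give a finite-dimensional kernel, much as the absence of mirror points does in \cite{WQ26}. By Theorem \ref{thm:main}, a typical harmonic cone of large even degree cannot be combined with an arbitrary finite set without becoming a set of injectivity. By Theorem \ref{thm:codim}, the cone of a finite reflection group can be combined with any algebraic set of codimension two.

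Two questions are left open here. The first is the ``only if'' implication in Conjecture \ref{conj}. The second is whether the harmonic cones made of hyperplanes are the only ones for which the conclusion of Theorem \ref{thm:codim} holds for every $F$.

\end{document}
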